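# Strictly ergodic subshifts with Lebesgue spectrum and fast mixing at every superlinear word complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Below every superlinear complexity bound we construct a minimal, uniquely ergodic binary subshift whose invariant measure has countable Lebesgue spectrum, is mixing of all orders, and has correlations $o(1/n)$ for every pair of cylinder sets. The complexity bound is optimal. We also show that there is no analogous statement for fourfold correlations: any prescribed rate for them forces a superlinear lower bound on the complexity that depends only on that rate.

## 1. Introduction

For a subshift $X$ with shift map $T$, let $p_X(n)$ be the number of words of length $n$ occurring in $X$. How random can an invariant measure on $X$ be when $p_X$ grows slowly?

### Previous results

Ferenczi [F] found a subshift of quadratic complexity with a mixing measure. Creutz, Pavlov and Rodock [CPR] obtained $p_X=o(f)$ for every $f$ with $f(n)/n$ nondecreasing and $\sum 1/f(n)<\infty$. The best known result is due to Creutz [C1]:

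* For every $f$ with $f(n)/n\to\infty$, some subshift with $p_X=o(f)$ carries a nontrivial measure that is mixing of all orders.
* If $\liminf p_X(n)/n<\infty$, then every ergodic measure on $X$ is partially rigid. Hence $X$ carries no nontrivial mixing measure.

Thresholds for weaker mixing properties are studied in [C2]. For Kakutani inequivalence on minimal subshifts, see [CJKS].

The growth rate in [C1] therefore cannot be lowered, but the dynamical conclusion can be strengthened. The examples in [CPR] and [C1] are rank-one subshifts containing the fixed point $1^\infty$, so they are neither minimal nor uniquely ergodic. The Jewett–Krieger theorem does not repair this, because it gives no such control of complexity. The main theorems of those papers also give no rate of mixing and do not identify the spectral type.

On the spectral side, the Rudin–Shapiro subshift has linear complexity and a Lebesgue component, but it has an odometer factor and is not mixing [Q]. Prikhod'ko [P] gives symbolic systems with simple spectrum and correlations $O(n^{-1/2+\varepsilon})$ on a dense set of functions. That result includes no nearly linear complexity bound.

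### New results

**Theorem A.** *Let $\omega:\mathbb N\to(0,\infty)$ tend to infinity. There is a subshift $X\subset\{0,1\}^{\mathbb Z}$ with*
$$p_X(n)\le n\,\omega(n)\qquad\text{for all large }n$$
*that has the following properties.*

1. *$X$ is minimal and has a unique invariant probability measure $\mu$.*
2. *For all cylinder sets $A,B$,*
$$\mu(A\cap T^{-n}B)-\mu(A)\mu(B)=o(1/n).$$
3. *$(X,T,\mu)$ has countable Lebesgue spectrum. That is, its Koopman operator is unitarily equivalent to that of a Bernoulli shift.*
4. *$(X,T,\mu)$ is mixing of all orders.*

In particular $X$ is topologically mixing. Taking $\omega(n)=\sqrt{f(n)/n}$, property 4 recovers the existence statements of [CPR] and [C1]. To my knowledge, at this complexity, mixing together with property 1 is new, and so are properties 2 and 3. By Creutz's lower bound, superlinear growth is the exact threshold for each of these three phenomena.

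The rate in property 2 does not depend on $\omega$. The next theorem shows that this is impossible at order four.

**Theorem B.** *Let $\mu$ be an ergodic measure on a subshift $X$, let $a$ be a letter with $0<\mu[a]<1$, and put $\phi=1_{[a]}-\mu[a]$. Suppose that $\varepsilon(m)\to0$ and*
$$\Big|\int\prod_{i=1}^4\phi\circ T^{t_i}\,d\mu\Big|\le\varepsilon(m)$$
*whenever the $t_i$ are pairwise at least $m$ apart. Then, with $m=\lfloor\sqrt{n/8}\rfloor$,*
$$\liminf_{n\to\infty}\frac{p_X(n)}{n\log_2\frac1{\varepsilon(m)+1/m}}\ge\frac14 .$$

For example, a polynomial rate of fourfold mixing forces $p_X(n)\ge c\,n\log n$.

### Method

We build a hierarchy of labelled tilings of $\mathbb Z$. The label of a tile determines the phase and the labels of the smaller tiles inside it. Two mechanisms are combined.

First, the small labels are read from generalized Rudin–Shapiro words. These have linear complexity, but their two-point statistics imitate independent labels. Second, we pass from the phase of one large tile to that of the next through widely separated transpositions. This keeps the local distribution *exactly* constant at every position and costs little complexity.

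Quadratic forms in digits, and cancellation by varying one digit, are classical in the theory of Rudin–Shapiro sequences; see [Q], [AL], [MST]. Random phases go back to Ornstein [O] and also appear in [P]. Deducing infinite multiplicity from almost orthonormal translates follows an idea of Fayad, Forni and Kanigowski [FFK]. Theorem B is a quantitative variant of the non-mixing arguments in [F] and [C1]. A recent preprint [OAI] states that mixing always implies mixing of all orders. We do not use it.

All intervals are intervals of integers. The constant $C$ and the constants in $O(\cdot)$ are absolute unless a dependence is displayed.

## 2. Rudin–Shapiro blocks

Let $\mathbb F$ be a field with $q\ge4$ elements, where $q$ is a power of $2$. Let $\chi:\mathbb F\to\{\pm1\}$ be a nontrivial additive character. Identify the base-$q$ digits with the elements of $\mathbb F$, matching $0$ with $0$. For an integer $x\ge0$ with digits $x_0,x_1,\dots$, put
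$$Q_i(x)=\sum_{r\ge0}x_rx_{r+i}\in\mathbb F.$$

Fix $g\ge1$ and write $Q=(Q_1,\dots,Q_g)$. A *seed* is a pair $s=(u,\theta)$, where $0\le u<q^{g+1}$ and $\theta:(\mathbb Z/4)\times\mathbb F^g\to\mathbb F$ is any function. Let $\mathcal S$ be the set of seeds. For $N=q^m$ with $m\ge1$, the *block* with seed $s$ is the word
$$W_s(k)=\theta\big(k\bmod4,\;Q(uN+k)\big)+Q_{g+1}(uN+k),\qquad 0\le k<N.$$
It is essential that $\mathcal S$ does not depend on $N$.

Let $s_v=(u_v,\theta_v)$, $v\in\mathbb Z$, be independent uniform seeds. Concatenate their blocks by setting $W(vN+k)=W_{s_v}(k)$. The *address* of the index $vN+k$ is
$$\big(v,\;k\bmod 4,\;Q(u_vN+k)\big).$$

Call $\Phi:\mathbb F^2\to[-1,1]$ *balanced* if $\sum_z\Phi(a+z,b+z)=0$ for all $a,b$. Call it *simple* if it depends only on its first variable.

**Lemma 1.**

(a) *Given the $u_v$, entries of $W$ with distinct addresses are independent and uniform. In particular, any four consecutive entries are independent and uniform.*

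(b) *For $d\ne0$, the expected number of $k\in[0,N)$ for which $k$ and $k+d$ have the same address is at most $Nq^{-g}$.*

(c) *For balanced $\Phi,\Psi$ and $d\ge2$,*
$$\Big|\frac1N\sum_{k=0}^{N-1}\mathbb E\,\Phi\big(W(k),W(k+1)\big)\,\Psi\big(W(k+d),W(k+d+1)\big)\Big|\le\frac{2q^{3-g}}d .$$
*The left side is zero if $\Phi$ or $\Psi$ is simple.*

(d) *If $\Phi:\mathbb F\to[-1,1]$ has mean zero, then $\big|\sum_{k<N}\Phi(W_s(k))\big|\le\sqrt{|\mathcal S|N}$ for every seed $s$.*

(e) *At most $C(q,g)\,h$ words of length $h$ occur inside blocks.*

*Proof.* Part (a) is immediate.

If $x$ and $x'$ have the same digits in all positions above $r$, then
$$Q_i(x)-Q_i(x')=(x_r-x'_r)\,x_{r+i}+\big(\text{a function of their digits in positions}<r+i\big).\tag{1}$$

For $d\ge1$, call $x=uN+k$ *$d$-admissible* if $0\le u<q^{g+1}$ and $0\le k<k+d<N$. Let $r<m$ be the highest position at which $x$ and $x+d$ differ. Changing the digits of $x$ in positions $r+1,\dots,r+g+1$ changes those of $x+d$ in the same way. It preserves both admissibility and $r$. This partitions the admissible integers into *classes* of size $q^{g+1}$.

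By the triangular form of (1), the vector $(Q_i(x)-Q_i(x+d))_{1\le i\le g+1}$ takes each value in $\mathbb F^{g+1}$ exactly once on each class. This proves (b). It also gives
$$\sum_{0\le k<N-d}\mathbb E\,\chi\big(\alpha W(k)+\alpha'W(k+d)\big)=0\qquad(\alpha\ne0,\ d\ge1).\tag{2}$$
Indeed, the expectation over $\theta$ vanishes unless $\alpha=\alpha'$, $4\mid d$ and $Q(x)=Q(x+d)$. In that case it equals $\chi\big(\alpha(Q_{g+1}(x)-Q_{g+1}(x+d))\big)$, and these values sum to zero on each class.

By (2) and Fourier expansion, the sum in (d) has mean square at most $N$ over the seeds. This proves (d).

For (c), expand $\Phi$ and $\Psi$ in characters. The Fourier coefficients of each have $\ell^1$ norm at most $q$. Since both functions are balanced, we need only consider
$$\sum_{k=0}^{N-1}\mathbb E\,\chi\big(\alpha_0W(k)+\alpha_1W(k+1)+\alpha_2W(k+d)+\alpha_3W(k+d+1)\big)\tag{3}$$
with $\alpha_0+\alpha_1\ne0$ and $\alpha_2+\alpha_3\ne0$.

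The expectation over the $\theta_v$ vanishes unless every index with a nonzero coefficient shares its address with another such index. Adjacent indices have different addresses. So (3) vanishes unless $(\alpha_0,\alpha_1)$ and $(\alpha_2,\alpha_3)$ have the same number of nonzero entries. If this number is one, (3) vanishes by (2) and the independence of different blocks. This proves the last assertion of (c).

Suppose all four coefficients are nonzero. Because of the residues modulo $4$, the only possible matching pairs $k$ with $k+d$ and $k+1$ with $k+d+1$. So for a nonzero term all four indices lie in one block, $\alpha_0=\alpha_2$ and $\alpha_1=\alpha_3$. Thus (3) is either zero or $q^{-g-1}$ times the sum, over $(d+1)$-admissible $x$, of
$$1_{\{Q(x)=Q(x+d),\ Q(x+1)=Q(x+d+1)\}}\;\chi\big(\alpha_0\delta(x)+\alpha_1\delta(x+1)\big),\tag{4}$$
where $\delta(x)=Q_{g+1}(x)-Q_{g+1}(x+d)$.

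Fix a class of $(d+1)$-admissible integers, with its position $r$. The four integers $x<x+1<x+d<x+d+1$ have the same digits above $r$. At least one of the pairs $(x,x+d)$ and $(x+1,x+d+1)$ differs in position $r$. By (1), the indicator in (4) is therefore nonzero on at most a fraction $q^{-g}$ of the class.

Suppose that neither $x+1$ nor $x+d+1$ is divisible by $q^r$; this condition depends only on the class. Then $x$ and $x+1$ have the same $r$-th digit $z$, while $x+d$ and $x+d+1$ have the same $r$-th digit $z'\ne z$. By (1), the digit $x_{r+g+1}$ does not affect the indicator in (4). It enters the argument of $\chi$ with coefficient $(\alpha_0+\alpha_1)(z-z')\ne0$. So the class contributes zero.

Finally, $q^{r+1}>d$ always holds. Let $r_0\ge 0$ be least with $q^{r_0+1}>d$. In each remaining class, $q^{r_0}$ divides $x+1$ or $x+d+1$. These classes contain at most $q^{g+1}N\cdot2q/d$ integers in total. Hence (3) has modulus at most $2q^{1-g}N/d$, and (c) follows.

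For (e), choose $r$ with $q^{r-1}<h\le q^r$. For $v\ge0$, the function
$$i\mapsto(Q_1,\dots,Q_{g+1})(vq^r+i),\qquad0\le i<q^r,$$
is determined by the digits $v_0,\dots,v_g$ and by $Q_1(v),\dots,Q_{g+1}(v)$. A subword of length $h$ is determined by two such functions, an offset in $[0,q^r)$, a residue modulo $4$, and $\theta$. This gives at most $4|\mathcal S|q^{4g+5}h$ words. ∎

## 3. The construction

We may assume that $\omega$ is nondecreasing, after replacing it by $\inf_{k\ge n}\omega(k)$.

### 3.1 Labelled tilings

At level $j\ge1$ we will have a power of two $L_j\ge8$, a finite $\mathbb F_2$-vector space $\Sigma_j$, and a nonzero vector $e_j\in\Sigma_j$. We start with $\Sigma_1=\mathbb F_2$ and $e_1=1$.

Let $\Omega_j$ be the compact space of tilings of $\mathbb Z$ by *short* intervals of length $L_j-1$ and *long* intervals of length $L_j+1$, where each tile carries a label in $\Sigma_j$. The shift $T$ moves a tiling one step to the left. The *$j$-pattern* on an interval is the list of labelled tiles meeting that interval. Put
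$$c_j=2^{j+10},\qquad P_j=c_jL_j,\qquad \ell_j=P_j/8,\qquad q_j=|\Sigma_j|^{c_j}.$$

A *cell* consists of $c_j/2$ short tiles followed by $c_j/2$ long tiles, so it has length $P_j$. For $\varphi\in\mathbb Z/P_j$, the *standard tiling* $\tau^\varphi$ is the periodic tiling whose cells start at the positions congruent to $\varphi$. We call $\varphi$ its *phase*. We identify $\Sigma_j^{c_j}$ additively with the field of order $q_j$. The labels of a cell then form one field element.

Let $\lambda_j$ be the law of a standard tiling with uniform phase and independent uniform labels. For a function $f$ on $\Omega_j$, let $\mathsf E_jf$ be its average over independent uniform labels, with the unlabelled tiling held fixed.

A *window* at level $j$ is an interval of length at most $\ell_j$. It meets fewer than $c_j$ tiles. A function is *$j$-local* if it depends only on the $j$-pattern on some window.

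### 3.2 From level $j+1$ to level $j$

Drop the index $j$, and use primes for level $j+1$. Tiles of levels $j$ and $j+1$ are called *small* and *big*.

The step has four parameters: an integer $g\ge1$, a multiple $D\ge8P$ of $P$, a power of two $K\ge8$, and a power $N$ of $q$. Put
$$M=P^2,\qquad G=(M+1)D,$$
and assume $NP\ge2G$. With $\mathcal S$ as in Section 2, define
$$L'=KNP,\qquad\Sigma'=[0,P)\times\mathcal S^K.$$

A big label is thus $(\rho,s_0,\dots,s_{K-1})$, with $s_v=(u_v,\theta_v)$. The ranges of $\rho$ and of the $u_v$ have cardinalities that are powers of two. Give them arbitrary $\mathbb F_2$-vector space structures, and add the functions $\theta_v$ pointwise. Let $e'$ be the vector whose $\rho$ and $u_v$ components are zero and whose $\theta_v$ components all equal the constant $(e,\dots,e)\in\Sigma^c$.

We now define a shift-commuting map $\pi:\Omega_{j+1}\to\Omega_j$.

**The small tiling.** Since $L-1$ is odd, it generates $\mathbb Z/P$. So every permutation of $\mathbb Z/P$ is a product of at most $M$ transpositions of the form $(\psi\ \ \psi+L-1)$. For each $\beta\in\mathbb Z/P$, fix a factorization
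$$(x\mapsto x+\beta)=\sigma_M\circ\dots\circ\sigma_1$$
into such transpositions and identities. If $\sigma_i=(\psi\ \ \psi+L-1)$, define $z_i\in[iD,iD+P)$ by
$$z_i\equiv\psi+\tfrac c4(L-1)\pmod P.$$
If $\sigma_i$ is the identity, put $z_i=iD$.

In the first case, $\tau^\psi$ and $\tau^{\psi+L-1}$ both have a tile boundary at $z_i$. They share at least $c/4-1$ short tiles on each side of it. Hence
$$\tau^\psi\text{ and }\tau^{\psi+L-1}\text{ have the same tiles meeting }[z_i-\ell,z_i+\ell].\tag{5}$$

Give a big tile $I$ with left endpoint $a$ and label $(\rho,\dots)$ the phase $\varphi_I=a+\rho\bmod P$. Let $I^-$ be the preceding big tile. Translate coordinates so that $a=0$, and take the factorization for $\beta=\varphi_I-\varphi_{I^-}$. For $t\in I$ put
$$\varphi(t)=\sigma_i\circ\dots\circ\sigma_1(\varphi_{I^-}),\qquad i=\#\{v:z_v\le t\}.$$

Translating back, we obtain a function $\varphi:\mathbb Z\to\mathbb Z/P$. It equals $\varphi_{I^-}$ on the first $D$ points of $I$, and it equals $\varphi_I$ from $a+MD+P$ to the end of $I$.

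Call $z$ a *switch* if $\varphi(z)\ne\varphi(z-1)$. On each maximal interval where $\varphi$ is constant, use the standard tiling with that phase. At a switch, both standard tilings have a tile boundary, so the pieces fit together. By (5),
$$\text{if }J\text{ is a window and }t\in J,\text{ the small tiles meeting }J\text{ are those of }\tau^{\varphi(t)}.\tag{6}$$

**The small labels.** The *children* of $I$ are the small tiles whose left endpoints lie in $I$. Number them consecutively, giving the number $cG/P$ to the child that starts at $a+\rho+G$. *Group $k$* consists of the children numbered $kc,\dots,kc+c-1$. The first and last groups may be incomplete.

For $G/P\le k\le KN-2$, group $k$ is the cell $[a+\rho+kP,\ a+\rho+(k+1)P)\subset I$. Call these cells *regular*. Give group $k$ the label vector
$$\begin{cases}
\theta_0(k\bmod4,\,0)&\text{if }k<G/P,\\
W_{s_v}(k-vN),\quad v=\lfloor k/N\rfloor,&\text{if }G/P\le k\le KN-2,\\
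\theta_{K-1}(k\bmod4,\,0)&\text{if }k\ge KN-1.
\end{cases}$$
An incomplete group uses the appropriate coordinates of its vector. This completes the definition of $\pi$.

We regard functions on $\Omega_j$ as functions on all higher levels through these maps.

**Lemma 2.**

(a) *The $j$-pattern on $[s,t]$ is determined by the $(j+1)$-pattern on $[s-2G,t]$.*

(b) *Adding $e'$ to the label of a big tile adds $e$ to the labels of its children and changes nothing else at level $j$.*

(c) *Fix any unlabelled big tiling and give it independent uniform labels. Conditionally on all the components $\rho$ and $u_v$, the small tiles meeting a given window have independent uniform labels.*

(d) *If $f$ is $j$-local, then $\mathsf E_{j+1}f$ is the constant $\lambda_j(f)$.*

*Proof.* (a) Children of $I$ that start at or after $a+G$ are determined, with their labels, by $I$ and its label. The other children are determined by $I$, $I^-$ and their labels. A small tile meeting $[s,t]$ starts in $[s-L,t]$, and $L\le G$.

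(b) This is immediate from the definitions.

(c) The components $\rho$ determine the unlabelled small tiling. The children of one big tile that meet the window lie in at most two consecutive groups. Up to additive constants, the vectors of these groups are values of the $\theta_v$ at arguments with different residues modulo $4$. Different big tiles use independent functions $\theta_v$.

(d) Choose a point $t$ in the window of $f$, and let $I$ be the big tile containing it. The phases $\varphi_{I^-}$ and $\varphi_I$ are independent and uniform. So $\varphi_{I^-}$ is uniform given $\beta$. Given $\beta$, the phase $\varphi(t)$ is the image of $\varphi_{I^-}$ under a fixed permutation, so it is uniform too. Now apply (6) and (c). ∎

### 3.3 Complexity of one step

Let $p_j(n)$ be the number of $j$-patterns on $[0,n)$ that occur in $\pi(\Omega_{j+1})$.

**Lemma 3.** *There are constants $A=A(c,q,g)$, $A'=A'(c,q,g,P)$ and $A''=A''(c,q,g,P,K)$ such that*
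$$p_j(2n)\le\begin{cases}An&\text{for }L\le n\le D/8,\\A'n&\text{for }D/8\le n\le NP,\\A''n&\text{for }NP\le n\le L'.\end{cases}$$

Note that $A$ does not depend on $L$, $A'$ does not depend on $D$, and $A''$ does not depend on $N$.

*Proof.* Let $J=[0,2n)$ and $J^+=[-2P,2n+2P)$. Throughout, $P=cL\le cn$. For each big tile, mark the following points:

1. its switches;
2. the start of its first regular cell;
3. its block boundaries $a+\rho+vNP$, for $1\le v<K$;
4. the end of its last regular cell.

Distinct marks are at least $D-P$ apart. A mark of type 4 precedes the start of the next big tile by at most $P+1$.

Suppose first that $J^+$ lies in the regular cells of a single block. The pattern on $J$ is then determined by a phase and a subword of a block of length at most $2n/P+2$. By Lemma 1(e), the number of such patterns is at most
$$P\cdot C(q,g)(2n/P+2)\le C(c,q,g)\,n.\tag{7}$$

*First range.* Here $J^+$ contains at most one mark. If it contains none, there are two possibilities. Either (7) applies, or the tiles meeting $J$ are children of one big tile and precede its regular cells. In the second case they form part of a standard tiling, and their label sequence has period $4c$. This gives at most $Pq^4$ patterns.

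If $J^+$ contains a mark, there are $2n+4P$ choices for its position. Given the position and the type, the pattern on $J$ is determined by the following data.

* Type 1: one of two unlabelled tilings, and a label sequence of period $4c$. Indeed, the position of a switch determines the pair $\{\psi,\psi+L-1\}$.
* Type 2: the seed $s_0$.
* Type 3: the two adjacent seeds.
* Type 4: the seed $s_{K-1}$, the number (at most $c+1$) of remaining children, and a label sequence of period $4c$ for the children of the next big tile.

For types 2–4, the unlabelled tiling on $J$ is the standard one with a cell starting at the mark. In every case the number of choices is bounded in terms of $c,q,g$.

*Second range.* Here $|J^+|\le3NP$. Suppose $J^+$ lies in the regular cells of one big tile. Then either (7) applies, or the pattern is determined by the position of a block boundary in $J^+$ and at most four seeds.

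Otherwise, some boundary $a$ between big tiles $I^-$ and $I$ lies within $G+P$ of $J^+$. All of $J^+$ is then within $4NP$ of $a$. The pattern is determined by $a$, the length of $I^-$, the two components $\rho$, the last five seeds of $I^-$ and the first five seeds of $I$. This gives $O(n+G)P^2|\mathcal S|^{10}$ patterns. Since $G\le8(M+1)n$, the bound has the required form.

*Third range.* By Lemma 2(a), the pattern is determined by a $(j+1)$-pattern on an interval of length at most $3L'$. Such an interval meets at most five big tiles. So the number of patterns is at most
$$(L'+1)(2|\Sigma'|)^5\le2K(2|\Sigma'|)^5\,n.\qquad∎$$

### 3.4 Choice of parameters

Put $\Gamma_1=1$ and $\Gamma_{j+1}=\Gamma_j+2G_j$. By Lemma 2(a), the pattern on $[s,t]$ at any level below $j$ is determined by the $j$-pattern on $[s-\Gamma_j,t]$.

In addition to the conditions in Section 3.2, we require
$$q_j^{g_j}\ge q_j^{11}\Gamma_j,\qquad L_j\ge4^j\Gamma_j,\qquad K_j\ge4^jG_jP_jq_j,\qquad N_j\ge4^j|\mathcal S_j|,\tag{8}$$
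$$\omega(L_j)\ge A_j,\qquad\omega(D_j/8)\ge A'_j,\qquad\omega(N_jP_j)\ge A''_j.\tag{9}$$

These conditions can be met in the following order. Suppose $\Sigma_j$ and $\Gamma_j$ are known.

1. Choose $g_j$ large. This determines $\mathcal S_j$ and $A_j$.
2. Choose $L_j$ large. For $j>1$ this means choosing $N_{j-1}$ large, which also meets all the conditions on $N_{j-1}$. This determines $P_j$ and $A'_j$.
3. Choose $D_j$ large. This determines $G_j$ and $\Gamma_{j+1}$.
4. Choose $K_j$ large. This determines $\Sigma_{j+1}$ and $A''_j$, neither of which depends on $N_j$.

We will also use that $q_j\ge4^j$ and $G_j/L_{j+1}\le4^{-j}$.

### 3.5 The measure and the subshift

By Lemma 2(a), a $j$-local function $f$ is $(j+1)$-local. Lemma 2(d) then gives $\lambda_i(f)=\lambda_j(f)$ for all $i\ge j$. Every locally constant function on $\Omega_j$ is $i$-local for large $i$. Hence the images of $\lambda_i$ in $\Omega_j$ converge weakly as $i\to\infty$.

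The limits are invariant probability measures compatible with the maps $\pi$. We denote all of them by $\mu$. For $j$-local $f$,
$$\mu(f)=\lambda_j(f)=\mu(\mathsf E_jf),\qquad\text{and}\qquad\mathsf E_if\equiv\mu(f)\ \text{ for all }i>j.\tag{10}$$

Let $X$ be the support of $\mu$ in $\Omega_1$. It lies in the image of every $\Omega_j$. Code a level-1 tile with label $b$ by the word $110b0\cdots0$ of the same length. The word $11$ then occurs exactly at the starts of tiles, so this identifies $X$ with a binary subshift.

For $L_j\le n\le L_{j+1}$ we have $\Gamma_j\le n$. Lemma 3 and (9) therefore give
$$p_X(n)\le p_j(2n)\le n\,\omega(n).$$
This is the complexity bound in Theorem A.

We will use the following observation three times.

**Averaging principle.** Let $H$ be a continuous function on $\Omega_{j+1}$. Suppose that
$$\Big|\frac1{|I|}\sum_{t\in I}H(T^tx)-\gamma\Big|\le\eta$$
for every $x\in\Omega_{j+1}$ and every tile $I$ of $x$. Then every limit point of the Birkhoff averages of $H$, at any $x$, is within $\eta$ of $\gamma$. In particular $|\mu(H)-\gamma|\le\eta$. To see this, split a long interval into whole tiles and two bounded end pieces.

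## 4. Strict ergodicity and decay of correlations

Fix $j$ and drop it from the notation. Suppose that
$$f\text{ depends only on the }j\text{-pattern on }[0,\ell),\qquad|f|\le1,\qquad\mathsf E_jf=0.\tag{11}$$

For $y\in[0,P)$, consider the standard tiling with a cell starting at $-y$. On this tiling, $f$ is a function $f_y:\mathbb F^2\to[-1,1]$ of the label vectors of that cell and the next one.

Each $f_y$ is balanced. Indeed, fewer than $c$ consecutive tiles meet the window, so they occupy distinct coordinates of $\Sigma^c$. Adding one uniform vector to both cells therefore makes their labels independent and uniform.

Let $B(f)\subset\mathbb Z/P$ be the set of $y$ for which $f_y$ is not simple. If $f$ depends only on the $j$-pattern on $[0,h)$, then $|B(f)|\le h$.

### Proof of Theorem A(1)

Let $f$ be locally constant on $\Omega_1$, with $|f|\le1$ and $\mu(f)=0$. For large $j$ we have $\mathsf E_jf=0$ by (10). After a translation, which does not affect limits of Birkhoff averages, $f$ depends only on the $j$-pattern on $[0,2\Gamma)$.

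Take any $x\in\Omega_{j+1}$ and any big tile $I$ of $x$, with seeds $s_0,\dots,s_{K-1}$. Then
$$\sum_{t\in I}f(T^tx)=\sum_{y\notin B(f)}\ \sum_{v<K}\ \sum_{k<N}f_y\big(W_{s_v}(k)\big)+O(G+KN\Gamma).$$
By Lemma 1(d) and (8), the average over $I$ is
$$O\Big(\sqrt{|\mathcal S|/N}+G/L'+\Gamma/P\Big)=O(2^{-j}).$$

Since $j$ is arbitrary, the Birkhoff averages of $f$ tend to zero at every point of $X$. Hence $X$ is uniquely ergodic. Its unique measure has full support, so $X$ is minimal. ∎

### The correlation estimate

**Proposition 4.** *Let $f$ and $f'$ satisfy (11), and put*
$$b(n)=\#\{y\in B(f):y+n\in B(f')\}.$$
*Then for $|n|\le2L'$,*
$$\big|\mu(f\cdot f'\circ T^n)-\lambda_j(f\cdot f'\circ T^n)\big|\le\frac C{|n|+1}\Big(\frac GK+1_{\{|n|\ge2P\}}\,q^{3-g}\,b(n)\Big).$$

*Proof.* By symmetry we may assume $n\ge0$. The function $H=f\cdot f'\circ T^n$ is $(j+1)$-local, so $\mu(H)=\mu(\mathsf E_{j+1}H)$. We apply the averaging principle to $\mathsf E_{j+1}H$. Fix an unlabelled big tiling and a tile $I$ with left endpoint $a$. Give the big tiles independent uniform labels.

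If $n\ge2P$, the two windows meet no common small tile, so $\lambda_j(H)=0$.

*Case $n>2NP$.* Each function $\theta_v$ of each big tile is used only within an interval of length at most $NP+2P$. So the windows at $t$ and $t+n$ use disjoint sets of these functions. Given all the components $\rho$ and $u_v$, the two factors of $H\circ T^t$ are independent. They have mean zero by Lemma 2(c). Thus $\mathsf E_{j+1}H=0$, and the estimate holds.

*Case $n\le2NP$.* Condition on the component $\rho$ of the label of $I$. For $t\in I$, write
$$t=a+\rho+kP+y,\qquad y+n=dP+y',\qquad0\le y,y'<P.$$
With $W$ the random sequence of Section 2, put
$$h(k,y)=\mathbb E\,f_y\big(W(k),W(k+1)\big)\,f'_{y'}\big(W(k+d),W(k+d+1)\big).$$
This function is $N$-periodic in $k$.

Discard the $O(G)$ values of $t$ for which $t$ or $t+n$ is within $2G$ of an endpoint of $I$. For every other $t\in I$, we claim that the conditional expectation of $H\circ T^t$ is $h(k,y)$.

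If $t+n\in I$, the claim holds because all the cells involved are regular. If $t+n\notin I$, the two factors depend on the labels of different big tiles, so the conditional expectation is zero. In that case $h(k,y)=0$ as well, because $k+1<KN\le k+d$.

Since $|I|=KNP\pm1$, the average over $t\in I$ is
$$\frac1{NP}\sum_{y<P}\sum_{k<N}h(k,y)+O(G/L').\tag{12}$$
The error is $O\big(G/(K(n+1))\big)$, because $n\le2NP$.

If $n<2P$, then $d\le2$. The entries of $W$ involved then lie among four consecutive ones. By Lemma 1(a), the main term of (12) equals $\lambda_j(H)$.

If $n\ge2P$, then $d\ge2$ and $dP\ge n/2$. By Lemma 1(c), only $b(n)$ values of $y$ can contribute, and the main term has modulus at most $4q^{3-g}b(n)/n$. ∎

**Corollary 5.** *Let $f$ and $f'$ depend only on the $j$-pattern on a common window. Suppose $|f|,|f'|\le1$ and $\mu(f)=\mu(f')=0$. If $i>j$ and $2L_i\le|n|\le2L_{i+1}$, then*
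$$|\mu(f\cdot f'\circ T^n)|\le\frac{C\,4^{-i}}{|n|}.$$

*Proof.* By (10), $\mathsf E_if=\mathsf E_if'=0$. Since $\ell_j\le\Gamma_i$, after a common translation both functions depend only on the $i$-pattern on $[0,2\Gamma_i)$. Apply Proposition 4 at level $i$, where $b(n)\le2\Gamma_i$.

The interval $[0,2\Gamma_i)$ and its translate by $n$ meet no common level-$i$ tile. So $\lambda_i(f\cdot f'\circ T^n)=0$. Finally, (8) gives $G_i/K_i\le4^{-i}$ and $q_i^{3-g_i}\Gamma_i\le4^{-i}$. ∎

Applying the corollary to $1_A-\mu(A)$ and $1_B-\mu(B)$ proves Theorem A(2). In particular, $\mu$ is mixing.

## 5. Countable Lebesgue spectrum

By Corollary 5, every locally constant function of mean zero has square-summable correlations. Its spectral measure is therefore absolutely continuous. These functions are dense in the space $L^2_0(X,\mu)$ of mean-zero functions. The spectral theorem gives
$$L^2_0(X,\mu)\cong\int^\oplus\mathcal H_z\,dz,$$
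where $dz$ is normalized Lebesgue measure on the circle and $T$ acts as multiplication by $z$. We must show that $\dim\mathcal H_z=\infty$ for almost every $z$.

Fix $j$, drop it from the parameters, and put $R=2L_j$. We construct $j$ functions whose translates are almost orthonormal.

**A set with long return times.** Let $\zeta_t\in\{0,1\}$ indicate that a level-1 tile starts at $t$. We claim that some word $w$ of length $2R+1$, with no period at most $R$, occurs in $\zeta$ with positive probability.

Suppose not. The Fine–Wilf theorem [FW] says that a word of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$. Apply it to the overlap of two consecutive subwords of $\zeta$ of length $2R+1$. It shows that they have the same least period. So $\zeta$ almost surely has period $R!$. This contradicts mixing, since $\mu(\zeta_0)=1/L_1\in(0,1)$.

Let $V=\{\zeta_{[0,2R]}=w\}\subset\Omega_1$. Then
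$$V\cap T^{-n}V=\emptyset\qquad\text{for }0<|n|\le R.\tag{13}$$

**The functions.** Let $\xi_t=(-1)^b$, where $b$ is the label of the level-1 tile containing $t$. Put
$$f_i=1_V\,\xi_0\,\xi_{3iR},\qquad1\le i\le j.$$
These functions and $1_V$ depend only on the $j$-pattern on a common interval of length at most $8jL\le\ell$. Every pattern on a window with positive $\lambda_j$-measure has measure at least $1/(Pq)$. Hence
$$\mu(V)=\lambda_j(V)\ge\frac1{Pq}.\tag{14}$$

Starting from the level-1 tile containing $t$ and passing repeatedly from child to parent, we reach a level-$j$ tile. Call it the *ancestor* of $t$. Its left endpoint lies between $t-\sum_{k\le j}L_k$ and $t$. So two points with the same ancestor are at most $R$ apart.

Add $e_j$ to the label of each level-$j$ tile independently with probability $1/2$. This preserves the law of independent uniform labels. By Lemma 2(b), it changes no unlabelled tiling at any lower level, and it multiplies $\xi_t$ by a random sign attached to the ancestor of $t$. Since $0$ and $3iR$ have different ancestors, $\mathsf E_jf_i=0$.

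For the same reason, the average of $f_i\cdot f_{i'}\circ T^n$ over these signs vanishes unless the points $0,\ 3iR,\ n,\ n+3i'R$ can be paired off with common ancestors. The only possible pairing gives $|n|\le R$ and $|n+3(i'-i)R|\le R$. This forces $i=i'$, and then (13) forces $n=0$. Therefore
$$\lambda_j(f_i\cdot f_{i'}\circ T^n)=\mu(V)\,\delta_{ii'}\,\delta_{n0}.\tag{15}$$

**Comparison with $\mu$.** Translate the $f_i$ and $V$ together so that the common window lies in $[0,\ell)$. For each of the $q^2$ labellings of two consecutive cells, (13) shows that $V$ occurs for at most $c$ offsets $y$. Hence $|B(f_i)|\le cq^2\le q^3$.

So for any pair $f_i,f_{i'}$, the sum of $b(n)$ over $P$ consecutive integers is at most $q^6$. Consequently
$$\sum_{|n|\ge2P}\frac{b(n)^2}{n^2}\le\frac{Cq^{12}}{P^2}.$$

Use Proposition 4 and (15) for $|n|\le2L'$, and Corollary 5 for $|n|>2L'$. We obtain
$$\sum_{n\in\mathbb Z}\big|\mu(f_i\cdot f_{i'}\circ T^n)-\mu(V)\delta_{ii'}\delta_{n0}\big|^2\le C\Big(\frac{G^2}{K^2}+\frac{q^{18-2g}}{P^2}+\frac1{L'}\Big)\le\frac{C\,16^{-j}}{(Pq)^2}.\tag{16}$$
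The last inequality follows from (8), which gives $G/K\le4^{-j}/(Pq)$, $g\ge11$, and $L'=KNP\ge16^j(Pq)^2$.

Let $\mathcal G(z)$ be the Gram matrix of $f_1(z),\dots,f_j(z)\in\mathcal H_z$, divided by $\mu(V)$. Its Fourier coefficients are the correlations in (16), divided by $\mu(V)$. By (14), (16) and Parseval's identity,
$$\int\|\mathcal G(z)-\mathrm{Id}\|_{\mathrm{HS}}^2\,dz\le Cj^2\,16^{-j}.$$

So $\mathcal G(z)$ is invertible, and hence $\dim\mathcal H_z\ge j$, outside a set of measure at most $Cj^216^{-j}$. Letting $j\to\infty$ proves Theorem A(3). ∎

## 6. Mixing of all orders

Let $f_1,\dots,f_r$ be bounded by $1$ and depend only on the 1-pattern on $[0,h)$. Fix times $t_1,\dots,t_r$. We consider only levels $j$ so large that $h\le\Gamma_j$ and $\mathsf E_jf_i\equiv\mu(f_i)$ for all $i$. This restriction does not depend on the times.

Let $\mathcal A_j$ be the space of functions of the $j$-patterns on the intervals $J_{j,i}=[t_i-\Gamma_j,\ t_i+h)$, $1\le i\le r$. It is preserved by $\mathsf E_j$, and $\mathcal A_j\subset\mathcal A_{j+1}$ by Lemma 2(a). Put
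$$\Delta_j=\sup\{|\mu(H-\mathsf E_jH)|:H\in\mathcal A_j,\ |H|\le1\}.$$
We claim that
$$\Delta_j\le2\Delta_{j+1}+Cr^24^{-j}.\tag{17}$$

Take $H$ as in the supremum and put $H'=H-\mathsf E_jH$. Then $|H'|\le2$, so
$$|\mu(H')|\le2\Delta_{j+1}+|\mu(\mathsf E_{j+1}H')|.$$
We bound the last term by the averaging principle. Fix an unlabelled big tiling and a tile $I$, and use independent uniform big labels.

Discard the $O(rG)$ values $t\in I$ for which some $t+t_i$ is within $2G$ of an endpoint of a big tile. For the remaining $t$, each interval $t+J_{j,i}$ lies in at most two cells, and these cells are regular.

Say that there is a *collision* at $t$ if two distinct cells among these belong to the same big tile and have the same address. This event is determined by the components $\rho$ and $u_v$. Given those components, if there is no collision, all the small labels concerned are independent and uniform. The conditional expectation of $H'\circ T^t$ is then zero.

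To count collisions, fix the components $\rho$ and a pair $i,i'$. As $t$ ranges over $I$, the cells meeting $t+J_{j,i}$ lie in $O(1)$ big tiles. Each such cell is met for at most $2P$ values of $t$. If a cell of the same big tile meets $t+J_{j,i'}$, the difference of the two indices is $(t_{i'}-t_i)/P+O(1)$, so it takes $O(1)$ values.

By Lemma 1(b), the expected number of $t\in I$ with a collision is therefore $O(r^2PKNq^{-g})=O(r^2L'/q)$. It follows that
$$|\mu(\mathsf E_{j+1}H')|=O(rG/L'+r^2/q)=O(r^24^{-j}),$$
which proves (17).

For all sufficiently large $j$, depending on the times, every function in $\mathcal A_j$ is $j$-local. Then $\Delta_j=0$ by (10). Iterating (17) now gives
$$\Delta_j\le2Cr^24^{-j}$$
at every level under consideration, uniformly in the times.

Suppose the times are pairwise at least $2L_j$ apart. Then the intervals $J_{j,i}$ meet disjoint sets of level-$j$ tiles, so $\mathsf E_j\prod_if_i\circ T^{t_i}=\prod_i\mu(f_i)$. Hence
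$$\Big|\mu\Big(\prod_if_i\circ T^{t_i}\Big)-\prod_i\mu(f_i)\Big|\le2Cr^24^{-j}.$$
Letting $j\to\infty$, and approximating measurable sets by clopen sets, proves Theorem A(4). The proof of Theorem A is complete. ∎

## 7. Proof of Theorem B

Replacing $X$ by the support of $\mu$ only lowers the complexity, so we assume that $\mu$ has full support. Write $p=p_X$. Fix $m\ge1$ and put
$$\kappa=\lceil p(8m^2)/(4m^2)\rceil.$$
By the pigeonhole principle there is $k\in[4m^2,8m^2)$ with $p(k+1)-p(k)\le\kappa$.

Consider the Rauzy graph, whose vertices are the words of length $k$ and whose edges are the words of length $k+1$. It is connected by ergodicity. Its cycle space over $\mathbb F_2$ therefore has dimension at most $\kappa+1$, so it has at most $2^{\kappa+1}$ simple directed cycles.

For each length $h$ of such a cycle, let $h'$ be the least multiple of $h$ that is at least $m^2$. Put
$$U_h=\{x:x_{[0,m^2)}=x_{[h',h'+m^2)}\}.$$

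Each $x\in X$ defines a walk in the graph, starting at time $0$. Its first repeated vertex yields an index $i<p(k)\le4\kappa m^2$ and a simple cycle of some length $h$ such that $x_{[i,i+k+h)}$ has period $h$. Since $h'<h+m^2$, we have $T^tx\in U_h$ for every $t\in[i,i+m^2)$. Thus
$$\sum_{0\le t<(4\kappa+1)m^2}\ \sum_h1_{U_h}(T^tx)\ge m^2\qquad\text{for every }x\in X.$$
Integrating, we find an $h$ with
$$\mu(U_h)\ge\frac1{(4\kappa+1)2^{\kappa+1}}\ge\frac{4^{-\kappa}}8.$$

For this $h$, put
$$Z=\frac1m\sum_{v=0}^{m-1}(\phi\circ T^{vm})(\phi\circ T^{vm+h'}).$$
Let $\eta=\min|\phi|>0$. On $U_h$ we have $Z\ge\eta^2$. In each off-diagonal term of $Z^2$, the four times are pairwise at least $m$ apart. Therefore
$$\frac{\eta^4\,4^{-\kappa}}8\le\int Z^2\,d\mu\le\frac1m+\varepsilon(m).$$
Taking logarithms gives
$$\frac{p(8m^2)}{4m^2}\ge\frac12\log_2\frac1{\varepsilon(m)+1/m}-C(\eta).$$

Finally take $m=\lfloor\sqrt{n/8}\rfloor$. Then $p(n)\ge p(8m^2)$ and $4m^2\sim n/2$, and the theorem follows. ∎
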